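\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hA}{\hat{\mathcal{A}}}
\newcommand{\hF}{\hat{\mathcal{F}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\ad}{ad}
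\DeclareMathOperator{\pr}{pr}
\allowdisplaybreaks[3]

\begin{document}

\title{Central invariants of non-localizable Poisson pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Poisson pencil, weakly non-local operator, reciprocal transformation,
central invariants, bi-Hamiltonian cohomology.}
\subjclass[2020]{37K06, 37K10, 37K25}

\begin{abstract}
We show that the deformations of any semi-simple hydrodynamic pencil of weakly
non-local Poisson bi-vectors of localizable shape are classified, up to
Miura-reciprocal transformations, by $N$ functions of one variable. Lorenzoni,
Shadrin and Vitolo proved this for pencils that can be made local. We also
extend their localization theorem from flat pencils to pencils of constant
curvature, and we compute the bi-Hamiltonian cohomology in all differential
degrees $d\geq2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

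The programme of Dubrovin and Zhang \cite{DZ} asks for the dispersive
deformations of a Poisson pencil of hydrodynamic type up to Miura
transformations. If one also allows reciprocal changes of the independent
variable, local Poisson operators have to be replaced by operators of the form
\begin{equation}\label{eq:shape}
  L^{ij}+u^i_x\,\D^{-1}V^j+V^i\,\D^{-1}u^j_x ,
\end{equation}
where $L$ is a differential operator. These are the Jacobi structures of Liu
and Zhang \cite{LZ11}. Lorenzoni, Shadrin and Vitolo \cite{LSV} call them
weakly non-local operators of \emph{localizable shape}, because a single
non-degenerate Poisson operator of this kind can be made local near any point
\cite{FP,LZ11}. For a pencil this is false. The classification in \cite{LSV}
covers the pencils whose two leading terms can be made local simultaneously.

The present paper removes that hypothesis. We obtain (1) the classification of
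the deformations of an arbitrary semi-simple pencil of localizable shape;
(2) a localization theorem for the dispersive terms of pencils of constant
curvature, whose flat case is the main theorem of \cite{LSV}; (3) all
bi-Hamiltonian cohomology groups of differential degree at least $2$, for both
non-local and local pencils. The following Subsections fix the notation and
compare each result with earlier work.

\subsection{Multivectors of localizable shape and the Miura-reciprocal group}
\label{sec:formalism}

Let $U\subset\R^N$ be a contractible domain with coordinates $u^i=u^{i,0}$.
Let $\hA$ be the polynomial algebra over $C^\infty(U)$ in even variables
$u^{i,s}$, $s\geq1$, and odd variables $\theta_i^s$, $s\geq0$, and write
$\theta_i=\theta_i^0$. Put $\cS=\hA[\zeta]$, with $\zeta$ odd. The variables
$u^{i,s}$, $\theta_i^s$, $\zeta$ have bidegrees $(p,d)=(0,s)$, $(1,s)$, $(1,0)$,
and homogeneous components are denoted by $\cS^p_d$, and so on. The total
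derivative is the derivation
\[
  \D u^{i,s}=u^{i,s+1},\qquad \D\theta_i^s=\theta_i^{s+1},\qquad
  \D\zeta=-u^{i,1}\theta_i .
\]
We write $\D_i=\D/\D u^i$, and odd derivatives act from the left. Repeated
indices are summed in this Subsection and in Section~\ref{sec:complex};
elsewhere all sums are written out.

Put $\hF=\hA/\D\hA$ and $\cE=\cS/\D\cS$, and denote both projections by $\int$.
An element of $\cE$ is \emph{local} if it has a density in $\hA$. The operator
\eqref{eq:shape} corresponds to
$\int(\frac12\theta_iL^{ij}\theta_j+\zeta V^i\theta_i)$. For $F\in\cS^p$ and
$G\in\cS$ the Schouten bracket is
\begin{equation}\label{eq:bracket}
  \Big[\int F,\int G\Big]=\int\Big(\delta_{\theta_i}F\,\delta_{u^i}G
  +(-1)^p\delta_{u^i}F\,\delta_{\theta_i}G
  +(-1)^p\hat E(F)\,\D_\zeta G+\D_\zeta F\,\hat E(G)\Big).
\end{equation}
Here, with $z$ running over the $u^i$ and the $\theta_i$, and $z^s=\D^sz$,
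\[
  \delta_z=\sum_{t\geq0}(-\D)^t\D_{z^t},\qquad
  \hat E=\sum_z\sum_{s\geq1,\,t\geq0}z^s(-\D)^t\D_{z^{s+t}}-1
  +\theta_i\delta_{\theta_i}.
\]

The Miura-reciprocal group $\cR$ consists of the transformations
\begin{equation}\label{eq:R}
  dy=B\,dx,\quad w^i=Q^i,\qquad B=\sum_{k\geq0}\epsilon^kB_k,\quad
  Q^i=\sum_{k\geq0}\epsilon^kQ^i_k,\qquad B_k,Q^i_k\in\hA^0_k,
\end{equation}
where $B_0$ vanishes nowhere and $Q_0$ is a diffeomorphism. The subgroup
$\cR_{II}$ is defined by $B_0=1$ and $Q_0^i=u^i$. The Miura group
$\cG_{II}\subset\cR_{II}$ is defined by $B=1$.

We rely on the following results of \cite[Section 2]{LZ11}; see also
\cite[Sections 3 and 4.1.1]{LSV}.
\begin{itemize}
\item The bracket \eqref{eq:bracket} makes $\cE$ a graded Lie algebra.
\item The group $\cR$ acts on it by automorphisms. On $\cE^0$ the action is the
  change of variables in an integral.
\item The automorphisms coming from $\cR_{II}$ are the maps $\exp(\ad_Y)$ with
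  $Y=\sum_{k\geq1}\epsilon^kY_k$ and $Y_k\in\cE^1_k$. Those coming from
  $\cG_{II}$ are the ones with all $Y_k$ local.
\end{itemize}

\subsection{Semi-simple pencils and central invariants}

A Poisson bi-vector $P_a\in\cE^2_1$ is an operator \eqref{eq:shape} with
$L^{ij}=g_a^{ij}(u)\D+\cdots$ and $V^i=\sum_kV^i_{a,k}(u)u^{k,1}$. Such
operators were studied by Ferapontov \cite{Fer}. The metric $g_a$ need not be
flat.

\begin{definition}
A \emph{semi-simple pencil} is a pair $P_1,P_2\in\cE^2_1$ such that
$[P_a,P_b]=0$ for $a,b=1,2$, and
\[
  g_1^{ij}=f^i\delta^{ij},\qquad g_2^{ij}=u^if^i\delta^{ij},
\]
where the functions $f^i$ and $u^i-u^j$, $i\neq j$, vanish nowhere on $U$. A
\emph{deformation} of it is a pair $\Pi_a=P_a+\sum_{k\geq1}\epsilon^k\Pi_{a,k}$
with $\Pi_{a,k}\in\cE^2_{k+1}$ and $[\Pi_a,\Pi_b]=0$. We call $U$ a \emph{box}
if it is a product $I_1\times\dots\times I_N$ of open intervals.
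\end{definition}

In the operator $\Pi_a$, set all $u^{i,s}$ with $s\geq1$ equal to zero. The
result has the form $\sum_k\epsilon^k\sigma_{a,k}(u)\D^{k+1}$, and the matrix
$\sigma_a(\epsilon)=\sum_k\epsilon^k\sigma_{a,k}$ is the \emph{symbol} of
$\Pi_a$. Skew-symmetry gives $\sigma_a(\epsilon)^T=\sigma_a(-\epsilon)$. So
the roots of $\det(\sigma_2-\lambda\sigma_1)$ are series
$\lambda_i=u^i+\epsilon^2\lambda_{i,2}+O(\epsilon^4)$. The \emph{central
invariants} are
\[
  c_i=\frac{\lambda_{i,2}}{3f^i},\qquad i=1,\dots,N .
\]

For local deformations of a local pencil, $c_i$ depends only on $u^i$, and
these functions separate the orbits of $\cG_{II}$ \cite{LZ05,DLZ}. Every choice
of them occurs \cite{LZ13,CPS18}. In \cite[Section 4]{LSV} the same
parametrization is obtained for the orbits of $\cR_{II}$ on non-local
deformations, provided that an element of $\cR$ makes both $P_1$ and $P_2$
local. To our knowledge, no classification was available without this
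assumption.

In Theorem~\ref{thm:main} we prove that, for \emph{every} semi-simple pencil on
a box, the central invariants identify the set of $\cR_{II}$-orbits of
deformations with $\bigoplus_iC^\infty(I_i)$. Every point has a neighbourhood
that is a box, so this settles the problem locally in the dependent variables.
Section~\ref{sec:examples} shows that the theorem covers new pencils for every
$N$. The first of them is the bi-Hamiltonian structure of the modified KdV
equation.

\subsection{Localizability}

The main theorem of \cite{LSV}, Theorem 4.1 there, says that a deformation is
localizable as soon as its leading term is. When the leading term is not
localizable, one can still try to confine the non-locality to it. In
Theorem~\ref{thm:loc} we do so for the brackets of Mokhov and Ferapontov
\cite{MF}. Their non-local part is $\kappa_a\,u^i_x\D^{-1}u^j_x$, where the
constant $\kappa_a$ is the curvature of $g_a$. The case $\kappa_1=\kappa_2=0$
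gives the theorem of \cite{LSV}. Even there the conclusion is sharper: once
$\Pi_1$ has been made local, $\Pi_2$ is local automatically.

\subsection{Bi-Hamiltonian cohomology}

Put $d_a=\ad_{P_a}$. The deformations are governed by the groups
\[
  BH^p_d(\cE)=\big(\ker d_1\cap\ker d_2\cap\cE^p_d\big)\big/
  d_1d_2\,\cE^{p-2}_{d-2}.
\]
For a local pencil one defines $BH^p_d(\hF)$ in the same way. The latter groups
are all known for $N=1$ \cite{CPS16}. For general $N$ and $d\geq2$, Carlet,
Kramer and Shadrin \cite{CKS} determined them outside the range
$d\leq p\leq d+N$, $d\leq\max(3,N)$, and left that range open except for
$(p,d)=(2,2)$. Theorem~\ref{thm:BH} gives both $BH^p_d(\cE)$ and $BH^p_d(\hF)$
on a box, for all $p$ and all $d\geq2$.

Several ideas in the proof are taken from earlier work. Passing to densities
that are polynomial in $\lambda$ is due to Liu and Zhang \cite{LZ13}. The
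Koszul differential of Lemma~\ref{lem:E1}, the eigenvalue argument of
Lemma~\ref{lem:Mi}, the shifted variable $\bar\theta_i$ and the classes
$\theta_i\theta_i^1\theta_i^2$ come from the local computations in
\cite{CPS18,CKS}.

There are two new ingredients. For a non-local bi-vector the usual lift of
$\ad_P$ to densities is not a differential \cite[Remark 4.4]{LSV}, and this is
where localizability enters \cite{LSV}. In Section~\ref{sec:complex} we
construct a differential by adjoining one odd variable. The second ingredient
is a Poincar\'e lemma for logarithmic connections that depend polynomially on
$\lambda$ (Lemma~\ref{lem:log}). It gives access to the range left open in
\cite{CKS}.

\section{A complex of densities for non-local Poisson bi-vectors}
\label{sec:complex}

In this Section $\sP\in\cS^2_1[\lambda]$ is any density such that $P=\int\sP$
satisfies $[P,P]=0$. We construct a differential graded algebra that computes
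the cohomology of $(\cE[\lambda],\ad_P)$.

\subsection{Total derivatives}

On $\hA$ one has $\ker\D=\R$ and $\delta_{\theta_j}\D=0$. For $C_0,C_1\in\hA$,
\begin{equation}\label{eq:dS}
  \D(C_0+\zeta C_1)=\D C_0-u^{i,1}\theta_iC_1+\zeta\,\D C_1 .
\end{equation}
Since $u^{i,1}\theta_i\notin\D\hA$, it follows that the kernel of $\D$ on $\cS$
is $\R$. It also follows that $\hF^p\to\cE^p$ is injective for $p\neq1$, and
that for $p=1$ its kernel is spanned by $\int u^{i,1}\theta_i$.

\begin{lemma}\label{lem:test}
Let $F\in\cS^p_d$ with $p\geq2$. If $\int u^{i,n}F=0$ for some $i$ and some
$n>d$, then $F=0$.
\end{lemma}

\begin{proof}
First let $0\neq G\in\hA^q_d$ with $q\geq1$. Choose a variable $\theta_j^s$
occurring in $G$ with $s$ maximal. The coefficient of $u^{i,n+s}$ in
$\delta_{\theta_j}(u^{i,n}G)$ is $(-1)^s\D_{\theta_j^s}G\neq0$. Hence
$u^{i,n}G\notin\D\hA$.

Now write $F=F_0+\zeta F_1$ and $u^{i,n}F=\D(C_0+\zeta C_1)$ with
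$C_1\in\hA^{p-1}$. By \eqref{eq:dS}, $u^{i,n}F_1=\D C_1$, so $F_1=0$ and
$C_1=0$. Then $u^{i,n}F_0=\D C_0$, so $F_0=0$.
\end{proof}

\subsection{The derivation of a bi-vector}

Put $\rho=\D_\zeta\sP$. Define an odd $\R[\lambda]$-linear derivation $D$ of
$\cS[\lambda]$, of bidegree $(1,1)$, by
\begin{gather}
  Du^i=\delta_{\theta_i}\sP,\qquad D\theta_i=\delta_{u^i}\sP+\rho\theta_i,
  \qquad D\zeta=\hat E(\sP),\label{eq:D}\\
  Dz^s=\D^s(Dz)+\sum_{t=1}^s\D^{s-t}(\rho z^t),\qquad z=u^i,\theta_i .
  \label{eq:Ds}
\end{gather}
The twisted prolongation \eqref{eq:Ds} is modelled on the one used for vector
fields in \cite[Section 2.1]{LZ11}.

\begin{proposition}\label{prop:D}
The following hold.
\begin{enumerate}
\item $D\D-\D D=\rho\,\D$.
\item $\int(D-\rho)F=[P,\int F]$ for all $F\in\cS[\lambda]$.
\item There is a unique $X\in\cS^2_1[\lambda]$ with $\D X=-D(\rho)$, and
  $D^2=X\D$.
\end{enumerate}
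\end{proposition}

\begin{proof}
(1) Both sides are odd derivations, and they agree on the $z^s$ by
\eqref{eq:Ds}. To compare them on $\zeta$, put
$p_{z,s}=\sum_t(-\D)^t\D_{z^{s+t}}$. Then $\D p_{z,s}=\D_{z^{s-1}}-p_{z,s-1}$.
So the sum in $\D\hat E$ telescopes, and
\[
  \D\hat E=-u^{i,1}\delta_{u^i}+\theta_i\D\delta_{\theta_i}
  +u^{i,1}\theta_i\D_\zeta .
\]
Therefore
\[
  D\D\zeta=-D(u^{i,1}\theta_i)
  =\theta_i\D\delta_{\theta_i}\sP-u^{i,1}\delta_{u^i}\sP-2\rho u^{i,1}\theta_i
  =\D\hat E(\sP)+\rho\,\D\zeta .
\]

(2) Integration by parts in \eqref{eq:Ds} gives
\[
  \int DF=\int\Big(\sum_zD(z)\,\delta_zF+D(\zeta)\,\D_\zeta F
  +\rho\,(\hat E+1-\theta_i\delta_{\theta_i})F\Big).
\]
Substitute \eqref{eq:D} and compare with \eqref{eq:bracket}.

(3) We have $(D-\rho)^2=D^2-D(\rho)$. Since $\ad_P^2=0$, part (2) gives
$\int(D^2F-D(\rho)F)=0$ for all $F$. The case $F=1$ shows that $X$ exists. It
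is unique because $\ker\D=\R$.

Consider the even derivation $Z=D^2-X\D$. By (1) and $\rho^2=0$,
\[
  [D^2,\D]=D(\rho)\D=[X\D,\D],
\]
so $Z$ commutes with $\D$. Moreover $\int ZF=\int(D^2F+\D(X)F)=0$ for all $F$.
For $F=\frac12(u^{i,n})^2$ this says $\int u^{i,2n}Z(u^i)=0$, with no sum over
$i$. Taking $n$ large and applying Lemma~\ref{lem:test} to each coefficient in
$\lambda$, we get $Zu^i=0$. Next, $F=u^{1,n}\theta_i$ gives
$\int u^{1,n}Z(\theta_i)=0$, so $Z\theta_i=0$. Finally $\D Z\zeta=Z\D\zeta=0$,
so $Z\zeta=0$. Thus $Z=0$.
\end{proof}

\subsection{The differential}

The square of $D$ is a multiple of the total derivative. As in the BRST
construction, we compensate for it by a ghost. Let $\xi$ be an odd variable of
bidegree $(1,0)$, to be thought of as $dx$, and put $\Omega=\cS[\lambda][\xi]$.
Define an odd derivation $\Delta$ of $\Omega$, of bidegree $(1,1)$, by
\[
  \Delta F=DF+\xi\,\D F\quad(F\in\cS[\lambda]),\qquad \Delta\xi=\xi\rho-X .
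\]

\begin{theorem}\label{thm:Omega}
We have $\Delta^2=0$. The map $\pi(F+\xi G)=\int G$, where
$F,G\in\cS[\lambda]$, induces isomorphisms
\[
  H^{p+1}_d(\Omega,\Delta)\cong H^p_d(\cE[\lambda],\ad_P),\qquad p,d\geq0 .
\]
If $\sP\in\hA[\lambda]$, the same holds with $\hA[\lambda][\xi]$ and
$\hF[\lambda]$ in place of $\Omega$ and $\cE[\lambda]$.
\end{theorem}

\begin{proof}
For $F\in\cS[\lambda]$, Proposition~\ref{prop:D} gives
\[
  \Delta^2F=D^2F+\xi(\D D-D\D)F+(\xi\rho-X)\D F=0 .
\]
Since $\Delta^2$ is a derivation,
$0=\Delta\Delta^2u^1=\Delta^2(Du^1+\xi u^{1,1})=\Delta^2(\xi)\,u^{1,1}$. So
$\Delta^2\xi=0$ too.

We have
\[
  \Delta(F+\xi G)=DF-XG+\xi\big(\D F-(D-\rho)G\big).
\]
Hence $\pi\Delta=-\ad_P\pi$. The map $\pi$ is surjective, and its kernel
consists of the elements $F+\xi\,\D H$. Subtracting $\Delta H$ from a cocycle
of this form leaves a cocycle $F'\in\cS[\lambda]$. Then $\D F'=0$, so
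$F'\in\R[\lambda]$. Thus $\ker\pi$ has cohomology only in bidegree $(0,0)$, and
the long exact sequence gives the claim.

If $\sP$ is local, then $\rho=X=0$ and $\Delta$ preserves $\hA[\lambda][\xi]$.
The same argument applies.
\end{proof}

\section{Bi-Hamiltonian cohomology}\label{sec:BH}

We now apply Theorem~\ref{thm:Omega} to $P=P_2-\lambda P_1$. For
$G\in\cE^2_3$, let $\sigma^{ij}(G)$ be the coefficient of $\D^3$ in the
corresponding operator. This Section proves the following theorem.

\begin{theorem}\label{thm:BH}
Let $(P_1,P_2)$ be a semi-simple pencil on a box $U=I_1\times\dots\times I_N$,
and let $p\geq0$.
\begin{enumerate}
\item We have
\[
  BH^p_d(\cE)\cong
  \begin{cases}
    0, & d=2\text{ or }d\geq4,\\
    \bigoplus_{i=1}^NC^\infty(I_i)\otimes\bigwedge^{p-2}\R^{N+1}, & d=3,
  \end{cases}
\]
where negative exterior powers are zero.
\item If $P_1$ and $P_2$ are local, then $BH^p_d(\hF)$ is given by the same
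  formula with $\R^N$ in place of $\R^{N+1}$.
\item If $G\in\cE^2_3$ and $d_1G=d_2G=0$, then $\sigma^{ii}(G)/(f^i)^2$ depends
  only on $u^i$. These $N$ functions define an isomorphism
  $BH^2_3(\cE)\to\bigoplus_iC^\infty(I_i)$.
\end{enumerate}
\end{theorem}

\subsection{A filtration}\label{sec:filtration}

Put
\[
  \cO=C^\infty(U)[\lambda],\qquad \ell_i=u^i-\lambda,\qquad g^i=\ell_if^i,
  \qquad \eta_i=f^i\theta_i^1 .
\]
After integration by parts, $P$ has a density
\[
  \sP=\frac12\sum_ig^i\theta_i\theta_i^1
  +\frac12\sum_{i,j,k}\Gamma^{ij}_ku^{k,1}\theta_i\theta_j
  +\zeta\sum_{i,k}V^i_ku^{k,1}\theta_i ,
\]
where $\Gamma^{ij}_k=-\Gamma^{ji}_k$ and $V^i_k$ are elements of $\cO$ of
degree at most one in $\lambda$. We shall not need explicit formulae for them.
Set
\[
  \tau^i_k=\tfrac12(\D_kg^i)\theta_i+\sum_j\Gamma^{ij}_k\theta_j-V^i_k\zeta
  +\delta^i_k\xi .
\]
Let $J\subset\Omega$ be the ideal generated by the $u^{i,s}$ with $s\geq1$. The
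sign $\equiv$ denotes congruence modulo $J$.

\begin{lemma}\label{lem:formulae}
We have
\begin{gather}
  \Delta u^i=\ell_i\eta_i+\sum_ku^{k,1}\tau^i_k,\qquad
  \Delta u^{i,s}\equiv g^i\theta_i^{s+1},\label{eq:Du}\\
  \Delta\theta_k\equiv-\sum_i\eta_i\frac{\tau^i_k}{f^i},\qquad
  \Delta\zeta\equiv-\sum_i\eta_i\ell_i\theta_i,\qquad
  \Delta\xi\equiv\sum_{i,j}\eta_i\ell_iV^j_i\theta_j,\label{eq:Dghost}\\
  \ell_j\,\Delta\eta_j\equiv-\sum_kg^k\theta_k^2\tau^j_k .\label{eq:Deta}
\end{gather}
For $s\geq1$, the coefficient of $\theta_i^1u^{i,s}$ in $\Delta u^{i,s}$ is
$(1+\frac s2)\D_ig^i$.
\end{lemma}

\begin{proof}
The formulae for $u^i$, $u^{i,s}$ and $\theta_k$ are read off from \eqref{eq:D}
and \eqref{eq:Ds}, using $\rho\in J$. The density $\sP$ is linear in first
derivatives, so $\hat E(\sP)=\sum_i\theta_i\delta_{\theta_i}\sP$. This gives
the formula for $\zeta$.

Write $X\equiv\sum_i\theta_i^1t_i$ with $t_i\in\cS^1_0[\lambda]$. Compare the
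coefficients of $\theta_i^2$ in
$\D X=-D\rho\equiv-\sum_{i,j}V^j_ig^i\theta_i^2\theta_j$. We get
$t_i=-g^i\sum_jV^j_i\theta_j$, and hence the formula for $\xi$. Equation
\eqref{eq:Deta} is the identity $\Delta^2u^j\equiv0$, expanded by means of
\eqref{eq:Du} and $\eta_j\eta_j=0$.

Finally, only two terms of \eqref{eq:Ds} contain the monomial
$\theta_i^1u^{i,s}$. The term $\D^s(g^i\theta_i^1)$ contributes $\D_ig^i$, and
$\D^s(\frac12\D_ig^i\,u^{i,1}\theta_i)$ contributes $\frac s2\D_ig^i$.
\end{proof}

The differential $\Delta$ preserves the \emph{weight} $d-p$. The variables
$u^i$ and $\theta_i^1$ have weight zero. All other generators have non-zero
weight, and we call them \emph{heavy}. Let $\cB$ be the subalgebra generated by
$\cO$ and the heavy generators, so that
$\Omega=\cB[\eta]=\cB[\eta_1,\dots,\eta_N]$. Define a degree $\nu$ by
\[
  \nu(\cO)=0,\qquad\nu(\eta_i)=1,\qquad
  \nu(z)=3\ \text{ for each heavy generator }z .
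\]
Let $\Delta_k$ be the part of $\Delta$ that raises $\nu$ by $k$.

If $z$ is heavy, each monomial of $\Delta z$ has non-zero weight and so has a
heavy factor. For reasons of bidegree, monomials with $\nu=3$ occur only for
$z=u^{i,s}$, and they are given by \eqref{eq:Du}. A monomial with $\nu=4$ is
the product of some $\eta_i$ and a generator of the same bidegree as $z$. By
\eqref{eq:Deta}, each monomial of $\Delta\eta_j$ has a heavy factor, and hence
at least two. It follows that $\Delta=\sum_{k\geq0}\Delta_k$, with
\[
  \Delta_0=\sum_ig^i\hat d_i,\qquad
  \hat d_i=\sum_{s\geq1}\theta_i^{s+1}\D_{u^{i,s}},\qquad
  \Delta_1=\nabla=\sum_i\eta_i\nabla_i .
\]
Here $\nabla_i$ is an even derivation of $\cB$, extended by $\nabla_i\eta_j=0$.
It acts on $\cO$ as $\ell_i\D_i$. It sends a heavy generator to an
$\cO$-linear combination of generators of the same bidegree. Since
$\Delta^2=0$, the $\nabla_i$ commute with $\Delta_0$, and they commute with one
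another on $H(\cB,\Delta_0)$.

The filtration by $\nu\geq k$ is finite in each bidegree. Its spectral sequence
therefore converges to $H(\Omega,\Delta)$, and
\[
  E_1=H(\cB,\Delta_0)[\eta],\qquad E_2=H(E_1,\nabla).
\]

\subsection{The first page}

Let $\Lambda$ be the real exterior algebra on
$\theta_1,\dots,\theta_N,\zeta,\xi$. Let $\Lambda_i$ be its subalgebra on the
$N+1$ generators other than $\theta_i$. Put
\[
  W_i=\R[u^{i,s},\theta_i^{s+1}:s\geq1],\qquad Z_i=\hat d_iW_i,\qquad
  M=\cO\otimes\Lambda,\qquad M_i=(M/\ell_iM)\otimes Z_i .
\]
We identify $\cO/\ell_i\cO$ with $C^\infty(U)$ by setting $\lambda=u^i$.

\begin{lemma}\label{lem:E1}
We have $H(\cB,\Delta_0)=M\oplus\bigoplus_iM_i$. Every $\nabla_j$ preserves
each summand.
\end{lemma}

\begin{proof}
By the polynomial Poincar\'e lemma, $W_i=\R\oplus Z_i\oplus Z_i'$, where
$\hat d_i\colon Z_i'\to Z_i$ is bijective. So
$\cB=M\otimes W_1\otimes\dots\otimes W_N$ is the direct sum of the subcomplexes
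$M\otimes\bigotimes_{i\in S}(Z_i\oplus Z'_i)$, for $S\subset\{1,\dots,N\}$.
Each of them is a sum of copies of the Koszul complex of $(g^i)_{i\in S}$ over
$\cO$. For $|S|\geq2$ this complex is acyclic, because $\ell_i-\ell_j$ is
invertible. The subsets $S=\emptyset$ and $S=\{i\}$ give $M$ and $M_i$.

The subalgebra $M\subset\cB$ is preserved by $\nabla_j$. The summand $M_i$ is
the kernel of multiplication by $\ell_i$ on $H(\cB,\Delta_0)$. It is preserved
because $\nabla_j(\ell_i)=\delta_{ij}\ell_i$.
\end{proof}

At this point we can recover two known facts
\cite{Get,LZ11,LZ13} in the form that we need.

\begin{lemma}\label{lem:single}
Let $U$ be any contractible domain. Then $H^p_d(\cE,d_1)=0$ for $d\geq1$. For
$d\geq2$, the inclusion $\cE\subset\cE[\lambda]$ induces an isomorphism
$BH^p_d(\cE)\cong H^p_d(\cE[\lambda],d_2-\lambda d_1)$. For a local pencil the
same is true of $\hF$.
\end{lemma}

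\begin{proof}
Repeat the construction for $P_1$ alone. Then there is no $\lambda$, and each
$\ell_i$ is replaced by $1$. All Koszul complexes with $S\neq\emptyset$ are
acyclic. So $E_1$ is the de Rham complex of a flat bundle on $U$, with
$\eta_i=\dd u^i$. Hence $E_2$ is concentrated in $d=0$, and
Theorem~\ref{thm:Omega} gives the first claim.

Consider a cocycle in $\cE_d[\lambda]$, $d\geq1$, of degree $n\geq1$ in
$\lambda$. Its top coefficient is $d_1$-closed, so it equals some $d_1v$.
Adding $(d_2-\lambda d_1)(\lambda^{n-1}v)$ lowers the degree. This proves
surjectivity. Now suppose that $G\in\cE_d$, $d\geq2$, equals
$(d_2-\lambda d_1)y$. The same reduction makes $y$ independent of $\lambda$.
Then $d_1y=0$, so $y=d_1v$ and $G=d_2d_1v$.
\end{proof}

\subsection{The second page}

For the rest of this Section $U$ is a box. Fix a point $a\in U$, and let
$L_i\cong I_i$ be the line through $a$ parallel to the $i$-th axis. Put
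\[
  \bar\theta_i=\frac{2\tau^i_i}{f^i}\bigg|_{\lambda=u^i}.
\]
Since $\D_ig^i=f^i$ at $\lambda=u^i$, the difference $\bar\theta_i-\theta_i$
lies in $C^\infty(U)\otimes\Lambda_i$.

\begin{lemma}\label{lem:Mi}
Let $\cH_i$ be the space of elements of
$T_i=\theta_i^2\bar\theta_i\,(C^\infty(U)\otimes\Lambda_i)\subset M_i$ that are
annihilated by all $\nabla_j$. Then
\[
  H(M_i[\eta],\nabla)=\cH_i\oplus\eta_i\cH_i ,
\]
and restriction to $L_i$ is an isomorphism
$\cH_i\to C^\infty(I_i)\otimes\Lambda_i$.
\end{lemma}

\begin{proof}
On $M_i$ the operator $\nabla_i$ is $C^\infty(U)$-linear, since $\ell_i=0$
there. We diagonalize it. To compute it, one applies the derivation
$\nabla_i$, erases the monomials that contain a generator of some $W_j$ with
$j\neq i$, and sets $\lambda=u^i$.

Equation \eqref{eq:Deta} with $j=i$ shows that $\tau^i_k$ vanishes at
$\lambda=u^i$ for $k\neq i$. So by \eqref{eq:Dghost}, at $\lambda=u^i$ the
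derivation $\nabla_i$ annihilates $\Lambda_i$ and sends $\theta_i$ to
$-\frac12\bar\theta_i$. Hence $M/\ell_iM$ is the sum of two eigenspaces:
$C^\infty(U)\otimes\Lambda_i$ with eigenvalue $0$, and
$\bar\theta_i(C^\infty(U)\otimes\Lambda_i)$ with eigenvalue $-\frac12$.

Let $a_s$ be the coefficient of $u^{i,s}$ in $\nabla_iu^{i,s}$, and let $b_s$
be that of $\theta_i^{s+1}$ in $\nabla_i\theta_i^{s+1}$. By
Lemma~\ref{lem:formulae}, $a_s=(1+\frac s2)\D_ig^i/f^i$. The coefficient of
$\theta_i^{s+1}$ in $\nabla_i\Delta_0u^{i,s}=\Delta_0\nabla_iu^{i,s}$ gives
$\ell_i\D_ig^i+g^ib_s=g^ia_s$. Hence $b_s=\frac s2\D_ig^i/f^i$. At
$\lambda=u^i$ we obtain $a_s=1+\frac s2$ and $b_s=\frac s2$. So $\nabla_i$ is
diagonalizable on $Z_i$, with eigenvalues at least $\frac12$. The eigenspace
for $\frac12$ is $\R\theta_i^2$.

Thus $\nabla_i$ is diagonalizable on $M_i$, with constant eigenvalues and with
kernel $T_i$. Its eigenspaces are preserved by all $\nabla_j$. Since
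$\nabla\D_{\eta_i}+\D_{\eta_i}\nabla=\nabla_i$, only $T_i[\eta]$ contributes to
the cohomology.

On $T_i$ the operators $(u^j-u^i)^{-1}\nabla_j$, $j\neq i$, commute and have
the form $\D_j+(\text{matrix})$. They define a flat connection along the fibres
of $U\to I_i$. Each fibre is convex and meets $L_i$ once. Parallel transport
from $L_i$ and the Poincar\'e lemma with the parameter $u^i$ give both claims.
\end{proof}

It remains to treat $K=M[\eta]$. Write $K^q$ for its part of degree $q$ in the
$\eta_i$. The next proof combines the usual perturbation of a homotopy with a
Picard iteration, as in Darboux's existence theorem for first-order systems.

\begin{lemma}\label{lem:log}
We have $H^q(K,\nabla)=0$ for $q\geq2$. Moreover, for any
$\phi_i\in C^\infty(I_i)\otimes\Lambda$, $i=1,\dots,N$, there is a cocycle
$\sum_i\eta_iy_i\in K^1$ such that $y_i|_{\lambda=u^i}$ restricts to $\phi_i$
on $L_i$.
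\end{lemma}

\begin{proof}
\emph{Step 1: a homotopy.}
Identify $\eta_i$ with $\dd u^i/(u^i-\lambda)$. Then $K$ is a space of
$\Lambda$-valued forms on $U$ that depend rationally on $\lambda$. We have
$\nabla=\dd+A$, where $\dd$ is the de Rham differential and $A$ is
$C^\infty(U)$-linear. The $u^i$ are distinct, so partial fractions in $\lambda$
give
\begin{equation}\label{eq:partial}
  K=\Phi[\lambda]\oplus\bigoplus_i\eta_i\Phi_i .
\end{equation}
Here $\Phi$ is the space of smooth $\Lambda$-valued forms on $U$, and $\Phi_i$
consists of those that do not contain $\dd u^i$. The operator $\dd$ preserves
each summand. On $\eta_i\Phi_i$ it is, up to sign, the de Rham differential
along the fibres of $U\to I_i$.

Let $h$ be the standard radial homotopy. On $\Phi[\lambda]$ we centre it at
$a$, and on $\eta_i\Phi_i$ we take it fibrewise, centred on $L_i$. Then
\[
  \dd h+h\dd=1-\pr,\qquad h^2=0,\qquad h\pr=0,\qquad\pr h=0 .
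\]
The projection $\pr$ evaluates $0$-forms in $\Phi[\lambda]$ at $a$, restricts
$0$-forms in $\Phi_i$ to $L_i$, and annihilates everything else. In particular
it vanishes on $K^q$ for $q\geq2$, and
\[
  \pr\sum_i\eta_iy_i=\sum_i\eta_i\,\big(y_i|_{\lambda=u^i}\big)\big|_{L_i}.
\]

\emph{Step 2: the operator $1+hA$ is invertible.}
For $n\geq1$, let $K_n$ consist of the forms $\omega'+\xi\omega''$, with
$\omega'$ and $\omega''$ free of $\xi$, such that $\omega'=O(\lambda^n)$ and
$\omega''=O(\lambda^{n-1})$ as $\lambda\to\infty$. By \eqref{eq:partial},
$K_n$ is a free $C^\infty(U)$-module with a finite monomial basis. It is
preserved by $h$, and $K=\bigcup_nK_n$.

It is also preserved by $A$. Indeed, $\eta_i=O(\lambda^{-1})$. In
\eqref{eq:Dghost}, the coefficient of $\xi$ in $\nabla_i\theta_k$ does not
depend on $\lambda$, the coefficients of $\nabla_i\xi$ are at most quadratic in
$\lambda$, and all other coefficients are at most linear.

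Fix $n$, an integer $k_0$ and a compact box $U'$ with $a\in U'\subset U$. Put
$|u|=\sum_j|u^j-a^j|$. For $\mu\geq1$ and $\omega\in K_n$, let $\|\omega\|_k$
be the maximum of $e^{-\mu|u|}|\varphi(u)|$, where $u\in U'$ and $\varphi$ runs
over the $k$-th order derivatives of the coefficients of $\omega$.

Each coefficient of $h\omega$ is a finite sum of terms
\[
  \pm\,r^j\int_0^1t^{\,l}\,\varphi\big(u-(1-t)r\big)\,dt,\qquad l\geq0 .
\]
Here $\varphi$ is a coefficient of $\omega$, and $r$ is either $u-a$, or $u-a$
with one entry replaced by $0$. Since $|u-(1-t)r|=|u|-(1-t)\sum_j|r^j|$, we
have
\[
  |r^j|\int_0^1e^{\mu|u-(1-t)r|}\,dt\leq\mu^{-1}e^{\mu|u|}.
\]
Differentiating under the integral sign, we find a constant $C$, independent of
$\mu$, such that
\[
  \|hA\omega\|_k\leq C\Big(\mu^{-1}\|\omega\|_k+\sum_{j<k}\|\omega\|_j\Big),
  \qquad k\leq k_0 .
\]
With respect to $\sum_{k\leq k_0}\mu^{-k}\|\cdot\|_k$, the norm of $hA$ is
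therefore at most $C(k_0+1)/\mu$. This is less than $1$ for large $\mu$. So
$\sum_j(-hA)^j\omega$ converges with all derivatives on compact subsets of $U$,
and this series inverts $1+hA$.

\emph{Step 3: solving $\nabla y=\omega$.}
Let $\omega\in K^q$ be a cocycle with $q\geq2$, and let $\phi\in\pr K^{q-1}$.
Put $y=(1+hA)^{-1}(\phi+h\omega)$. Then $y=\phi+h(\omega-Ay)$, so $hy=0$ and
$\pr y=\phi$. Hence
\[
  h\nabla y=(y-\phi)+hAy=h\omega .
\]
The cocycle $e=\nabla y-\omega$ thus satisfies $he=0$. Also $\pr e=0$, because
$q\geq2$. So $e=h\dd e=-hAe$, and $e=0$ by Step 2.

The choice $\phi=0$ proves the first claim. The choice $q=2$, $\omega=0$,
$\phi=\sum_i\eta_i\phi_i$ proves the second.
\end{proof}

\subsection{The last differential}

\begin{proof}[Proof of Theorem~\ref{thm:BH}, parts (1) and (2)]
Fix $m$ and consider the subcomplex $\bigoplus_d\Omega^{d+m}_d$. Let $\cH_i^m$
be the part of $\cH_i$ of degree $m$ in $\Lambda_i$. By
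Lemmas~\ref{lem:E1}, \ref{lem:Mi} and \ref{lem:log}, the page $E_2$ of this
subcomplex is zero if $m<0$. For $m\geq0$ it has only the following terms,
where $K$ is taken in degree $m$ in $\Lambda$:
\[
  \begin{array}{c|cccc}
    d & 0 & 1 & 2 & 3\\ \hline
    E_2 & H^0(K) & H^1(K) & \bigoplus_i\cH_i^m & \bigoplus_i\eta_i\cH_i^m\\
    \nu & 3m & 3m+1 & 3m+6 & 3m+7
  \end{array}
\]
The differential on page $r$ raises $d$ by $1$ and $\nu$ by $r$. So the only
possible remaining differential is a map $H^1(K)\to\bigoplus_i\cH_i^m$ on the
fifth page. We show that it is surjective.

Let $y=\sum_j\eta_jy_j\in K^1$ be a cocycle. A monomial of $\Omega^{m+2}_2$
either contains two of the $\eta_j$ and has $\nu=3m+2$, or contains some
$\theta_k^2$ and has $\nu=3m+6$, or lies in $J$ and has $\nu\geq3m+7$.
Monomials of the first kind do not occur in $\Delta y$, because $\nabla y=0$.
Those of the second kind come only from $\sum_j\Delta(\eta_j)y_j$.

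By \eqref{eq:Deta}, the coefficient of $\theta_i^2$ in $\Delta\eta_j$ vanishes
at $\lambda=u^i$ if $j\neq i$, and it equals $-f^i\tau^i_i$ if $j=i$. Therefore
the component in $\cH_i^m$ of the image of $[y]$ is
\begin{equation}\label{eq:d5}
  -\tfrac12(f^i)^2\,\theta_i^2\bar\theta_i\;y_i|_{\lambda=u^i}.
\end{equation}
An element of $\cH^m_i$ is determined by its restriction to $L_i$. By
Lemma~\ref{lem:log}, the restrictions of the $y_i|_{\lambda=u^i}$ can be
prescribed freely. This proves surjectivity.

It follows that $H^{d+m}_d(\Omega)=0$ for $d=2$ and for $d\geq4$, and that
\begin{equation}\label{eq:H3}
  H^{3+m}_3(\Omega)\cong\bigoplus_i\eta_i\cH_i^m
  \cong\bigoplus_iC^\infty(I_i)\otimes{\textstyle\bigwedge^m}\R^{N+1}.
\end{equation}
Theorem~\ref{thm:Omega} and Lemma~\ref{lem:single} give (1), with $m=p-2$.

For a local pencil $V=0$, and the whole argument applies to
$\hA[\lambda][\xi]$. The only change is that $\zeta$ is absent, so that
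$\Lambda_i$ has $N$ generators. This gives (2).
\end{proof}

\subsection{The symbol of a cocycle}

\begin{proof}[Proof of Theorem~\ref{thm:BH}, part (3)]
Formula \eqref{eq:d5} for the cocycle $y=\eta_i$ shows that
$(f^i)^2\theta_i^2\bar\theta_i\in\cH_i^0$. So \eqref{eq:H3} with $m=0$
identifies $H^3_3(\Omega)$ with the space of expressions
\begin{equation}\label{eq:lead}
  \sum_i\chi_i(u^i)\,(f^i)^3\,\bar\theta_i\theta_i^1\theta_i^2,\qquad
  \chi_i\in C^\infty(I_i).
\end{equation}
This means that the class with parameters $\chi_i$ contains a cocycle equal to
\eqref{eq:lead} plus terms with $\nu>7$. We now express $\chi_i$ through the
symbol.

Fix $i$. Consider the quotient of $\Omega$ by the ideal generated by $J$,
$\ell_i$, $\zeta$ and all $\theta_j^s$ with $j\neq i$. In this quotient write
$\vartheta_s$ for $\theta_i^s$ and $f$ for $f^i$. The total derivative descends
to it. By \eqref{eq:Du} and \eqref{eq:Dghost}, the images of $\rho$,
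$\Delta u^{j,s}$ $(s\geq0)$, $\Delta\zeta$ and $\Delta\xi$ are zero. The image
of $D\theta_k$ is
$\frac12(\D_kg^i)\vartheta_0\vartheta_1=\frac12\delta_{ik}f\vartheta_0\vartheta_1$.
Hence $\Delta$ descends to the $C^\infty(U)$-linear derivation
\[
  \Delta\vartheta_s=\tfrac f2\,\D^s(\vartheta_0\vartheta_1)+\xi\vartheta_{s+1},
  \qquad\Delta\xi=0 .
\]

The image of any $z\in\Omega^3_3$ can be written uniquely as
\[
  \alpha\,\vartheta_0\vartheta_1\vartheta_2+\beta\,\xi\vartheta_0\vartheta_3
  +\gamma\,\xi\D(\vartheta_0\vartheta_2),\qquad
  \alpha,\beta,\gamma\in C^\infty(U).
\]
In bidegree $(2,2)$ the quotient is spanned by $\vartheta_0\vartheta_2$ and
$\xi\vartheta_2$. We compute
\begin{align*}
  \Delta(\vartheta_0\vartheta_2)&=\xi\D(\vartheta_0\vartheta_2), &
  \Delta(\xi\vartheta_2)&=-\tfrac f2\,\xi\D(\vartheta_0\vartheta_2),\\
  \Delta(\vartheta_0\vartheta_1\vartheta_2)&=\xi\vartheta_0\vartheta_1\vartheta_3, &
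  \Delta(\xi\vartheta_0\vartheta_3)&=\tfrac f2\,\xi\vartheta_0\vartheta_1\vartheta_3 .
\end{align*}
So $\alpha$ and $\beta$ vanish on coboundaries, and $\alpha=-\frac f2\beta$ on
cocycles. The monomial $\theta_i\theta_i^1\theta_i^2$ has $\nu=7$. Therefore
$\alpha=\chi_if^3$ on the class \eqref{eq:lead}.

Given $G$, choose a cocycle $z$ with $\pi(z)=G$. This is possible by
Theorem~\ref{thm:Omega} and the surjectivity of $\pi$. The coefficient of $\xi$
in $z$ is a density of $G$, so $\beta=\frac12\sigma^{ii}(G)$. We conclude that
$\sigma^{ii}(G)/(f^i)^2=-4\chi_i(u^i)$.
\end{proof}

\section{Deformations of pencils of localizable shape}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $(P_1,P_2)$ be any semi-simple pencil of localizable shape on a box
$I_1\times\dots\times I_N$.
\begin{enumerate}
\item The central invariant $c_i$ of a deformation depends only on $u^i$.
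\item Two deformations lie in the same orbit of $\cR_{II}$ if and only if they
  have the same central invariants.
\item Any functions $c_i\in C^\infty(I_i)$ are the central invariants of a
  deformation. It can be chosen with $\Pi_1=P_1$ and with $\Pi_2$ even in
  $\epsilon$.
\end{enumerate}
\end{theorem}

\subsection{Classification by central invariants}

The following lemma is proved in \cite[Section 4.3]{LSV} for a local leading
term. We recall the argument, which does not use that assumption.

\begin{lemma}\label{lem:inv}
The central invariants are unchanged by the action of $\cR$.
\end{lemma}

\begin{proof}
By \cite[Proposition 2.5]{LSV}, the transformation \eqref{eq:R} sends an
operator $\Pi$ to $B^{-1}\mathcal D\Pi\mathcal D^*$. Here
$\mathcal D=BQ'-\D(Q)\,\D^{-1}B'$, and a prime denotes the Fr\'echet
derivative. Reduction of coefficients modulo $J$ respects products and adjoints
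of pseudo-differential operators, and it annihilates the second term of
$\mathcal D$. Write $Q'\equiv S(\epsilon\D)$. Since $\D_x\equiv B_0\D_y$, the
symbols become
\[
  B_0^2\,S(B_0\epsilon)\,\sigma_a(B_0\epsilon)\,S(-B_0\epsilon)^T,\qquad a=1,2 .
\]
So both $\lambda_{i,2}$ and $f^i$ are multiplied by $B_0^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The argument is the standard one, as in \cite{LZ05,LZ13}. By
Lemma~\ref{lem:single}, the first non-zero term $\Pi_{1,k}$ has the form
$d_1Y_k$, and a transformation $\exp(\pm\epsilon^k\ad_{Y_k})$ removes it. The
successive transformations converge $\epsilon$-adically. So each orbit contains
a deformation with $\Pi_1=P_1$, and we consider only such deformations.

Let $\Pi$ and $\Pi'$ be two of them, with
$\Pi_2-\Pi_2'=\epsilon^kG+O(\epsilon^{k+1})$ and $k\geq1$. Then
$G\in\cE^2_{k+1}$ and $d_1G=d_2G=0$. Suppose that the class of $G$ in
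$BH^2_{k+1}(\cE)$ vanishes, say $G=d_2d_1v$. With the appropriate sign,
$\exp(\pm\epsilon^k\ad_{d_1v})$ fixes $P_1$ and makes the two deformations
agree modulo $\epsilon^{k+1}$. By Theorem~\ref{thm:BH}, this step is always
possible for $k\neq2$.

Apply it with $k=1$ and $\Pi'=(P_1,P_2)$. It shows that each orbit contains a
deformation
\[
  \Pi_1=P_1,\qquad\Pi_2=P_2+\epsilon^2G_1+O(\epsilon^3),\qquad d_1G_1=d_2G_1=0 .
\]
Its central invariants are $c_i=\sigma^{ii}(G_1)/(3(f^i)^2)$. Now (1) follows
from Lemma~\ref{lem:inv} and Theorem~\ref{thm:BH}(3). If two deformations of
this form have the same central invariants, then by Theorem~\ref{thm:BH}(3) the
step above is possible for $k=2$ too. Induction on $k$ shows that they are
equivalent. Together with Lemma~\ref{lem:inv}, this proves (2).

For (3), choose $G_1$ with the given invariants. Let $n\geq2$, and suppose that
$\Pi_2=P_2+\sum_{j=1}^{n-1}\epsilon^{2j}G_j$ satisfies
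\[
  d_1\Pi_2=0,\qquad[\Pi_2,\Pi_2]=2\epsilon^{2n}\Theta+O(\epsilon^{2n+2}).
\]
The Jacobi identity gives $d_1\Theta=d_2\Theta=0$. Since
$BH^3_{2n+2}(\cE)=0$, we can write $\Theta=d_1d_2v$. Then $G_n=d_1v$ satisfies
$d_1G_n=0$ and $d_2G_n+\Theta=0$, so the induction continues.
\end{proof}

\subsection{Comparison with local dispersive terms}

We say that a deformation has \emph{local dispersive part} if all $\Pi_{a,k}$
with $k\geq1$ are local.

\begin{theorem}\label{thm:loc}
Let $(P_1,P_2)$ be a semi-simple pencil on a contractible domain. Assume that
the non-local part of $P_a$ is $\kappa_a\,u^i_x\D^{-1}u^j_x$, with
$\kappa_1,\kappa_2\in\R$.
\begin{enumerate}
\item If $(\Pi_1,\Pi_2)$ is a deformation and $\Pi_1-P_1$ is local, then
  $\Pi_2-P_2$ is local.
\item Each orbit of $\cR_{II}$ contains a deformation with local dispersive
  part.
\item Two deformations with local dispersive part are equivalent under
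  $\cR_{II}$ if and only if they are equivalent under $\cG_{II}$.
\end{enumerate}
In particular, on a box the deformations with local dispersive part are
classified up to Miura transformations by arbitrary functions
$c_i\in C^\infty(I_i)$.
\end{theorem}

\begin{proof}
Locality can be detected by the functional $\one=\int1$. For
$F=\int(F_0+\zeta F_1)\in\cE^p_d$ with $F_0,F_1\in\hA$, formula
\eqref{eq:bracket} gives $[F,\one]=-\int F_1$. So local elements commute with
$\one$. So do $P_1$ and $P_2$, for which $F_1$ is a constant multiple of
$\D\zeta$. Conversely, let $[F,\one]=0$ and $(p,d)\neq(2,1)$. By
\eqref{eq:dS}, $F_1=\D C$ with $C\in\hA$, and
$F=\int(F_0+\sum_iu^{i,1}\theta_iC)$ is local.

(1) We have $[\Pi_1,\one]=0$. Put $Z=[\Pi_2,\one]$. The Jacobi identity gives
$[\Pi_1,Z]=[\Pi_2,Z]=0$. Also $Z=\sum_{k\geq1}\epsilon^kZ_k$ with
$Z_k\in\cE^1_{k+1}$. Suppose that $Z\neq0$. Its first non-zero term $Z_k$ is
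annihilated by $d_1$ and $d_2$.

On a box, $\ker d_1\cap\ker d_2\cap\cE^1_{k+1}=BH^1_{k+1}(\cE)=0$ by
Theorem~\ref{thm:BH}. So a density of $Z_k$ is a total derivative on every box
in $U$. The primitives are unique, and hence they glue. This gives $Z_k=0$, a
contradiction. Therefore $Z=0$, and every $\Pi_{2,k}$ with $k\geq1$ is local.

(2) By Lemma~\ref{lem:single}, each orbit contains a deformation with
$\Pi_1=P_1$. Apply (1) to it.

(3) Let $\Pi$ and $\Pi'=\exp(\ad_Y)\Pi$ both have local dispersive part. Then
$\Pi_1'$ commutes with $\one$ and with $\exp(\ad_Y)\one$. The difference of
these two functionals is $O(\epsilon)$. Its first non-zero term would lie in
$H^0_k(\cE,d_1)$ with $k\geq1$, and this group is zero. So
$\exp(\ad_Y)\one=\one$. The series $(e^t-1)/t$ is invertible, so $[Y,\one]=0$.
Thus $Y$ is local. The converse is clear.

The last assertion follows from (2), (3) and Theorem~\ref{thm:main}.
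\end{proof}

\begin{remark}
The assumption on the non-local parts cannot be dropped from
Theorem~\ref{thm:loc}(2). Let $N=1$. Then any two functions $V_1(u)$, $V_2(u)$
define a pencil, since the conditions of \cite{Fer} are empty. Suppose that a
deformation has local dispersive part, and put $v=V_2-\lambda V_1$. The vector
field $[\Pi_2-\lambda\Pi_1,\one]=-\int vu_x\theta$ commutes with
$\Pi_2-\lambda\Pi_1$. Hence it commutes with the $\epsilon^2$-term, which is an
operator $s\D^3+\cdots$ with $s\in\cO$. The coefficient of $\D^3$ in the Lie
derivative of this operator is
\[
  vs_x-(vs)_x+3sv_x=2sv_x .
\]
Since $c_1=s|_{\lambda=u}/(3(f^1)^2)$, both $V_1'$ and $V_2'$ vanish wherever
$c_1\neq0$.
\end{remark}

\section{Non-localizable pencils in elliptic coordinates}\label{sec:examples}

In this Section we check that Theorems~\ref{thm:main} and \ref{thm:loc} go
beyond the localizable case for every $N$. Let $a_1<\dots<a_N$. On the orthant
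$q^1,\dots,q^N>0$ consider
\begin{equation}\label{eq:ex}
  P_1^{ij}=\delta^{ij}\D,\qquad
  P_2^{ij}=(a_i\delta^{ij}-q^iq^j)\D-q^i_xq^j+q^i_x\D^{-1}q^j_x .
\end{equation}
Every operator $P_2-\lambda P_1$ is Poisson \cite[Corollary 4.1]{Mok}.

The roots $u^i$ of $\det(g_2-\lambda g_1)$ are the solutions of
$\sum_j(q^j)^2/(a_j-\lambda)=1$, that is, Jacobi's elliptic coordinates. They
map the orthant diffeomorphically onto the box
$(-\infty,a_1)\times(a_1,a_2)\times\dots\times(a_{N-1},a_N)$. The gradient of
$u^i$ is proportional to the vector with entries $q^j/(a_j-u^i)$. This is an
eigenvector of the matrix $g_2$ with eigenvalue $u^i$. So the pencil is
semi-simple, and both theorems apply, with $\kappa_1=0$ and $\kappa_2=1$.

\begin{proposition}
No element of $\cR$ makes both operators \eqref{eq:ex} local, even after
restriction to a smaller domain. The same holds for every deformation of this
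pencil.
\end{proposition}

\begin{proof}
It suffices to consider $\epsilon=0$. A change of the dependent variables does
not affect locality. So suppose that $dy=B(q)\,dx$ makes both operators local.
In this proof subscripts of $B$ denote derivatives with respect to $q$.

By the Ferapontov--Pavlov formula (\cite{FP}, \cite[Proposition 2.8]{LSV}), the
non-local part of the transformed $P_1$ has
\[
  V^i_k=BB_{ik}-\tfrac12\delta_{ik}\sum_jB_j^2 .
\]
This must vanish, so $B_{ik}=\mu\delta_{ik}$ with $2\mu B=\sum_jB_j^2$.
Differentiating the last equation shows that $\mu$ is constant. If $\mu=0$,
then $B$ is constant and $P_2$ remains non-local. So
$B=\frac\mu2\sum_j(q^j)^2+(\text{affine function})$ with $\mu\neq0$.

A local bi-vector commutes with $\int1\,dy=\int B\,dx$. Hence
$[P_2,\int B]=0$. On the other hand, \eqref{eq:bracket} gives
$[P_2,\int1]=[P_2,\int q^i]=0$ and
\[
  \Big[P_2,\int\frac12\sum_j(q^j)^2\Big]
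  =-\int\sum_i\D\Big(a_iq^i-\frac12q^i\sum_j(q^j)^2\Big)\theta_i .
\]
By \eqref{eq:dS}, a class $\int\sum_iY^i\theta_i$ vanishes only if
$Y^i=Cq^i_x$ for a constant $C$. So the right-hand side is not zero, which is a
contradiction.
\end{proof}

\begin{remark}
For $N=1$ and $a_1=0$, the pencil \eqref{eq:ex} is the leading term of the
bi-Hamiltonian structure
\[
  \Pi_1=\D,\qquad\Pi_2=\epsilon^2\D^3-\D\circ q\,\D^{-1}q\,\D
\]
of the modified KdV equation. Here $u=-q^2$, $f^1=-4u$ and
$\lambda_1=u+\epsilon^2$. By Theorem~\ref{thm:loc}, up to Miura transformations
this is the only deformation with local dispersive part and central invariant
$c_1=-1/(12u)$. Every other smooth function of $u<0$ is the central invariant
of such a deformation as well.
\end{remark}

\end{document}
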